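\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{defn}{\rm DEFINITION}[section]
\newtheorem{lem}[defn]{\rm LEMMA}
\newtheorem{thm}[defn]{\rm THEOREM}
\newtheorem{prop}[defn]{\rm PROPOSITION}
\newtheorem{ex}[defn]{\rm EXAMPLE}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{{\mathcal H}om}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the structure of varieties which are defective along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the minimally $k$--defective varieties of any dimension $n$ whose defect is caused by curves, as soon as $k$ exceeds a polynomial in $n$. They are swept out by a rational pencil of graphs of quadratic maps (see Theorem \ref{main} below). This applies in particular whenever the tangential contact locus is an irreducible curve. In that case we also classify the smooth varieties of Picard number one, for every $k\geq 3$.
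\end{abstract}

\maketitle

\section*{INTRODUCTION}

Let $X\subset\pp^r$ be an irreducible, non--degenerate, complex projective variety of dimension $n\geq 2$. The linear spaces spanned by $k+1$ points of $X$ fill up the secant variety $S^k(X)$, whose dimension $s^{(k)}(X)$ is at most $\min\{r,(k+1)(n+1)-1\}$. If the inequality is strict, $X$ is {\it $k$--defective}. It is {\it minimally} $k$--defective if in addition it is not $(k-1)$--defective.

The problem of describing defective varieties goes back to Palatini, Scorza and Terracini, and it underlies polynomial interpolation and Waring type problems. The answer is known for all $k$ in dimension two (\cite{Terr}, \cite{WDV}) and in dimension three, by the work of Chiantini and Ciliberto \cite{CC}. In dimension four it is known for $k=1$ (\cite{CCR}). The classification in \cite{CC} descends by tangential projections to Scorza's list of $1$--defective threefolds. No such list is available in arbitrary dimension.

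One source of defectivity, pointed out in \cite{CC}, \S 1, is present in all dimensions. If $k+1$ general points of $X$ lie on an irreducible curve of $X$ spanning at most a $\pp^{2k}$, then a general point of $S^k(X)$ lies on infinitely many secant $\pp^k$'s. We will say that a minimally $k$--defective variety with this property is {\it defective along curves}. For $k=1$ this leads to the conic--connected varieties. The property holds whenever the tangential contact locus is an irreducible curve, a case which for threefolds produces the families (13) and (14) of \cite{CC}, Theorem 0.1.

Two kinds of results bear on these varieties in higher dimension. Ballico and Fontanari \cite{BF} gave criteria for uniruledness, rational connectedness and rationality of defective varieties with small contact loci. Pirio and Tr\'epreau \cite{PT} (see also \cite{PR}) studied varieties in which $k+1$ general points lie on a curve of given degree. In degree $2k$ they classified those whose span is the largest possible, namely $r=(k+1)(n+1)-2+\binom n2$.

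Here we make no assumption on the dimension, the span or the singularities, and we show that for large $k$ a single construction accounts for all varieties which are defective along curves. We do not use tangential projections. We restrict the osculating spaces of $X$ to the curves in question and compare degrees of vector bundles on $\pp^1$. The principle that a tensor vanishes if it is negative along free rational curves is familiar from the work of Hwang and Mok (see \cite{Hw}).

Notation is fixed in \S \ref{notaz}. In \S \ref{curves} we prove that the curves are rational normal. In \S \ref{pencil} we construct a pencil on $X$, and in \S \ref{fibres} we determine its members. Finally \S \ref{smooth} treats smooth varieties of Picard number one.

Given a non--zero vector space $Q$ of quadratic forms on $\C^{n-1}$, with basis $q_1,\dots,q_e$, let $M(Q)\subset\pp^{n-1+e}$ be the closure of the image of
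$$v\mapsto [1:v:q_1(v):\dots:q_e(v)].$$
These varieties appear in \cite{La}. Fu and Hwang call them {\it quadratically symmetric}, or Euler--symmetric of rank two (\cite{FH}). Quadrics, quadratic Veronese varieties, Segre varieties with two factors and Grassmannians of lines are examples. Our main result is the following.

\begin{thm}\label{main}
There is an integer $k_0(n)$, bounded by a polynomial in $n$, with the following property. Let $X\subset\pp^r$ be an irreducible, non--degenerate, minimally $k$--defective variety of dimension $n$, with $k\geq k_0(n)$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is defective along curves;
\item[(ii)] there are a desingularization $Z\to X$ and a morphism $\phi:Z\to\pp^1$ whose general fibre maps birationally onto a quadratically symmetric variety in $\pp^r$, and $\phi$ has a section of degree $2k$ with normal bundle $\bigoplus_{i=1}^{n-1}\cO(b_i)$, where all $b_i\geq k$.
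\end{itemize}
If these conditions hold, then $X$ is rational, it is covered by conics, and it is a birational projection of the $2$--uple embedding of a variety of minimal degree.

If the tangential contact locus of $X$ is an irreducible curve, the conditions hold, with all $b_i=k$.
\end{thm}

The description of the fibres is optimal, since every $M(Q)$ occurs for every $k$ (Example \ref{model}). Some lower bound on $k$ is necessary, since the $3$--uple embedding of $\pp^4$ is $6$--defective along curves and contains no conic. For small $k$ we prove the following, whose second part characterizes two of the exceptions in the Alexander--Hirschowitz theorem \cite{AH}.

\begin{thm}\label{allk}
Let $X\subset\pp^r$ be an irreducible, non--degenerate, minimally $k$--defective variety, with $k\geq 2$.
\begin{itemize}
\item[(1)] An irreducible curve on $X$ which contains $k+1$ general points and spans at most a $\pp^{2k}$ is a rational normal curve of degree $2k$.
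\item[(2)] Suppose that $k\geq 3$, that $X$ is smooth of Picard number one, and that its tangential contact locus is an irreducible curve. Then either $k=4$ and $X$ is the $4$--uple embedding of $\pp^2$, or $k=6$ and $X$ is the $3$--uple embedding of $\pp^4$.
\end{itemize}
\end{thm}

We do not treat defects which are not caused by curves, such as those of most varieties lying in cones.

\section{PRELIMINARIES AND NOTATION}\label{notaz}

\subsection{} Throughout, $X\subset \pp^r$ is irreducible, non--degenerate and minimally $k$--defective, with $k\geq2$, and $m=n-1$. We let $V=H^0(\pp^r,\cO(1))$. For $W\subset\pp^r$ we write $\langle W\rangle$ for its span and $\hat W\subset V^*$ for its affine cone. By minimality:
\begin{equation}\label{minimal}
s^{(k-1)}(X)=k(n+1)-1,\qquad s^{(k)}(X)<r.
\end{equation}
In particular $\dim V\geq k(n+1)$.

Let $p_0,\dots,p_k\in X$ be general points and let $T_{p_0,\dots,p_k}$ be the span of the tangent spaces to $X$ at these points. By Terracini's lemma, it is the tangent space to $S^k(X)$ at a general point $[z]$ of $\langle p_0,\dots,p_k\rangle$. Differentiating the sum map $\hat X^{k+1}\to V^*$, one also sees that:
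\begin{itemize}
\item[$(*)$] if $z=y_0+\dots+y_k$, with each $[y_j]$ a smooth point of $X$, then $T_{p_0,\dots,p_k}$ contains the tangent space to $X$ at each $[y_j]$.
\end{itemize}

Take the closure of the set of smooth points of $X$ whose tangent space lies in $T_{p_0,\dots,p_k}$. The union $\Gamma$ of its components through the $p_j$'s is the {\it tangential contact locus}. One has (\cite{CC}, \S 1):
\begin{equation}\label{gamma}
1\leq (k+1)(n+1)-1-s^{(k)}(X)\leq\dim\Gamma.
\end{equation}

\subsection{} Curves are never defective: an irreducible curve $C$ has $\dim S^j(C)=\min\{2j+1,\dim\langle C\rangle\}$. We will use the following theorem of Ciliberto and Russo, which rests on work of Catalano--Johnson.

\begin{thm}\label{CR}
Let $C\subset\pp^{2k}$, $k\geq 2$, be an irreducible, non--degenerate curve. The hypersurface $S^{k-1}(C)$ has degree at least $k+1$, with equality only if $C$ is a rational normal curve.
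\end{thm}

This is \cite{CR}, Theorems 4.2 and 6.1. The latter also asks that a general point of $S^{k-1}(C)$ lie on only one secant $\pp^{k-1}$. This always holds here, because curves are not weakly defective (\cite{CR}, \S 1).

\subsection{} For a vector bundle $E$ on $\pp^1$, let $\mu^-(E)$ and $\mu^+(E)$ be the least and the greatest degree of its line bundle summands. Passing to a locally free quotient does not decrease $\mu^-$, and passing to a subsheaf does not increase $\mu^+$. Every map $E\to E'$ vanishes if $\mu^-(E)>\mu^+(E')$.

\begin{lem}\label{kernel}
Let $E\to J$ be a map of vector bundles on $\pp^1$ with kernel $K$. Let $a\geq-\mu^-(E)$, and let $e$ be the dimension of the cokernel of $H^0(E(a))\to H^0(J(a))$. Then $\mu^-(K)\geq-(a+1+e)$.
\end{lem}

\begin{proof}
Let $I\subset J$ be the image. Since $H^1(E(a))=0$, the space $H^1(K(a))$ is the cokernel of $H^0(E(a))\to H^0(I(a))$, so it has dimension at most $e$. A summand $\cO(-p)$ of $K$ contributes at least $p-a-1$ to this dimension.
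\end{proof}

We denote by $P^j(E)$ the bundle of $j$--jets of sections of $E$. For $0\leq j\leq d$, Taylor expansion gives on $\pp^1$ the exact sequence:
\begin{equation}\label{taylor}
0\to\cO(-j-1)^{\oplus (d-j)}\to H^0(\cO(d))\otimes\cO\to P^j(\cO(d))\to0.
\end{equation}

\subsection{} The letter $c$ stands for a positive number which depends only on $n$ and may change from one occurrence to the next. Each value of $c$ below is obtained from $n$ by a fixed number of sums and products, so it is bounded by a polynomial in $n$. We say that $k$ is {\it large} if it satisfies the finitely many inequalities of the form $k>c$ or $k>c\sqrt k$ which occur in the proofs. This defines $k_0(n)$.

\section{BASIC PROPERTIES OF THE CURVES}\label{curves}

In this section $k\geq2$ is arbitrary.

\begin{lem}\label{contact}
If the tangential contact locus $\Gamma$ is an irreducible curve, then $\dim\langle\Gamma\rangle\leq2k$. Hence $X$ is defective along curves.
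\end{lem}

\begin{proof}
Moving $p_0,\dots,p_k$ along $\Gamma$ does not change $T_{p_0,\dots,p_k}$, so we may take them general on $\Gamma$. Let $x_j\in\hat X$ be a general vector over $p_j$. The fibre of the sum map $\hat X^{k+1}\to V^*$ through $(x_0,\dots,x_k)$ has positive dimension there. By $(*)$, near this point it lies in $\hat\Gamma^{k+1}$. Thus $\dim S^k(\Gamma)\leq2k$, and the assertion follows since $\Gamma$ is not defective.
\end{proof}

The next proposition is part (1) of Theorem \ref{allk}. The idea is that the second fundamental form of a family of multitangent hyperplanes gives a determinantal equation for $S^{k-1}(C)$.

\begin{prop}\label{rnc}
Let $C\subset X$ be an irreducible curve through the general points $p_0,\dots,p_k$, with $\dim\langle C\rangle\leq2k$. Then $T_{p_0,\dots,p_k}$ is tangent to $X$ at the general point of $C$, and $C$ is a rational normal curve of degree $2k$.
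\end{prop}

\begin{proof}
Let $x_j$ be a general vector over $p_j$. The sum map on $\hat C^{k+1}$ has positive dimensional fibre at $(x_0,\dots,x_k)$. The $x_j$'s are linearly independent, so one of the points $[x_j]$ moves along this fibre. The first assertion follows from $(*)$.

Fix a general subspace $V'\subseteq V$ of dimension $s^{(k)}(X)+2$. For general $p=(p_0,\dots,p_k)$ there is, up to scalars, a unique non--zero $h_p\in V'$ vanishing on $T_{p_0,\dots,p_k}$. Let $Y\subset V'$ be the closure of the cone described by these forms. Let $U\subset X^{k+1}$ be a symmetric, dense open set on which $p\mapsto[h_p]$ is a submersion to the smooth locus of $\pp(Y)$, and on which the Hessian $H_j$ of $h_p|_X$ at $p_j$ has constant rank. By symmetry this rank $\nu$ does not depend on $j$.

Take $p\in U$, put $h=h_p$ and $W=T_hY/\C h$. Let $x\in V^*$ be annihilated by $T_hY$. The second fundamental form of the cone $Y$ attaches to $x$ a quadratic form $q_x$ on $W$, depending linearly on $x$. It is defined by $q_x(\dot h)=\ddot h(x)$, the dots denoting derivatives along an arc in $Y$ through $h$.

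We compute $q_{x_j}$. Let $u_j\mapsto [x_j(u_j)]$ be a local parametrization of $X$ at $p_j$, and let $p$ move along an arc. Differentiating the identities $h(x_j)=0$ and $h(\partial_vx_j)=0$ gives:
$$\dot h(x_j)=0,\qquad \dot h(\partial_vx_j)=-H_j(\dot u_j,v),\qquad \ddot h(x_j)=-\dot h(\dot x_j)=H_j(\dot u_j,\dot u_j).$$
By the first formula, $T_hY$ annihilates $x_j$. By the second and the uniqueness of $h_p$, one has $\dot h\in\C h$ if and only if $\dot u_j\in\ker H_j$ for all $j$. Therefore:
$$W\simeq\bigoplus_{j=0}^k\C^n/\ker H_j.$$
By the third formula, $q_{x_j}$ is the form $H_j$ on the $j$--th summand. So $q_{x_j}$ has rank $\nu$, and $q_{x_0+\dots+x_k}$ is non--degenerate of rank $(k+1)\nu$. Moreover $\nu>0$, since otherwise $[h_p]$ would be constant and $X$ would be degenerate.

Now let $[x]$ be a general point of $C$. Then $p'=([x],p_1,\dots,p_k)$ lies in $U$, and $[h_{p'}]=[h]$ by the first assertion. The above computation at $p'$ shows that $T_hY$ annihilates $x$ and that $q_x$ has rank $\nu$.

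It follows that $\det q_x$ is a non--zero form of degree $(k+1)\nu$ on $\langle C\rangle$. Along $S^{k-1}(C)$ the corank of $q_x$ is at least $\nu$, so the determinant has multiplicity at least $\nu$ there. In particular $S^{k-1}(C)\neq\langle C\rangle$. Hence $\dim\langle C\rangle=2k$, and $S^{k-1}(C)$ is a hypersurface of degree at most $k+1$ in $\langle C\rangle$. We conclude by Theorem \ref{CR}.
\end{proof}

Assume now that $X$ is defective along curves. Let $Z\to X$ be a desingularization and $L$ the pull--back of $\cO(1)$, so that $V\subset H^0(Z,L)$.

By Proposition \ref{rnc}, some irreducible family of rational normal curves of degree $2k$ on $X$ has a member through $k+1$ general points. Their strict transforms are smooth rational curves on $Z$. By generic smoothness, the sections of the normal bundle of a general one take arbitrary values at $k+1$ points, so all summands of this bundle have degree at least $k$.

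From now on, $C\subset Z$ denotes a general deformation of such a curve. It passes through $k+1$ general points, and it avoids any preassigned subset of codimension two (\cite{Ko}, \S II.3). By semicontinuity, $V\to H^0(L|_C)$ is surjective and:
$$L|_C=\cO(2k),\qquad N:=N_{C/Z}=\bigoplus_{i=1}^m\cO(b_i),\qquad b_i\geq k.$$
Put $N_j=\Sym^jN^*\otimes L|_C$, so that:
\begin{equation}\label{Nj}
\mu^+(N_j)\leq(2-j)k.
\end{equation}
Let $V_j\subset V$ consist of the sections vanishing to order at least $j$ along $C$. Then $V_j/V_{j+1}\subset H^0(N_j)$.

\begin{lem}\label{first}
In the above setting:
\begin{itemize}
\item[(i)] $\dim V_1/V_2\geq mk-1$, so $V_1/V_2$ has codimension at most $n$ in $H^0(N_1)$;
\item[(ii)] if $k\geq n$, every subsheaf $E\subseteq N_1$ of rank $m$ with $V_1/V_2\subset H^0(E)$ has $\mu^-(E)\geq k-n$; in particular $b_i\leq k+n$;
\item[(iii)] $V_2\neq0$;
\item[(iv)] if $\dim\Gamma=1$, then $b_i=k$ for all $i$.
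\end{itemize}
\end{lem}

\begin{proof}
The elements of $V_2$ are singular at all points of $C$. By \eqref{minimal} and Terracini's lemma, $k$ general points of $C$ give $\dim V/V_2\geq k(n+1)$. Since $\dim V/V_1=2k+1$ and $h^0(N_1)\leq m(k+1)$, we get (i).

In (ii), each summand of $E$ has at most $k+1$ independent sections. Hence each has at least $mk-1-(m-1)(k+1)=k-m$.

Part (iii) follows from $s^{(k)}(X)<r$ and the first assertion of Proposition \ref{rnc}.

In case (iv), formula \eqref{gamma} and $k+1$ general points of $C$ give $\dim V/V_2\geq(k+1)(n+1)-1$. Thus $h^0(N_1)\geq m(k+1)$, which forces $b_i=k$.
\end{proof}

\section{THE CONSTRUCTION OF THE PENCIL}\label{pencil}

In this section and in the next one, $X$ is defective along curves and $k$ is large. We put:
$$T=T_Z|_C=\bigoplus_{i=0}^m\cO(a_i),\qquad a_0\leq a_1\leq\dots\leq a_m.$$
Since $T$ is an extension of $N$ by $\cO(2)$, we have:
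\begin{equation}\label{ai}
2\leq a_i\leq k+n,\qquad \sum a_i\geq mk+2.
\end{equation}
Our first goal is to show that this extension is very unbalanced.

Let $J^s=P^s(L)|_C$ be the restriction to $C$ of the bundle of $s$--jets on $Z$, and let $M^s$ be the kernel of $V\otimes\cO_C\to J^s$. At a general point, $M^s$ is the space of equations of the $s$--th osculating space to $X$.

\begin{lem}\label{jets}
If $s\geq1$ and $2n^2s^2<k$, then:
$$\mu^-(M^s)\geq-2n^2s^2,\qquad \dim V-\rk M^s\leq(s+1)\binom{n+1}2.$$
Moreover the cokernel of $V\otimes H^0(\cO(1))\to H^0(J^1(1))$ has dimension at most $2n$.
\end{lem}

\begin{proof}
Filter $J^s$ by the order of vanishing along $C$. The graded pieces are the bundles $P^{s-j}(N_j)$, $0\leq j\leq s$, where the jets are now taken on $C$. The map $V\otimes\cO\to J^s$ respects the filtrations, and it induces the Taylor maps $V_j/V_{j+1}\otimes\cO\to P^{s-j}(N_j)$.

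Let $R\subset J^s$ be the part of order at least three. Let $\bar J=J^s/R$ and let $\bar M$ be the kernel of $V\otimes\cO\to\bar J$. The dimension $e$ of the cokernel of
$$V\otimes H^0(\cO(s))\to H^0(\bar J(s))$$
is at most the sum of the corresponding dimensions for the graded pieces. These are estimated as follows.
\begin{itemize}
\item For $j=0$ the map is surjective, by \eqref{taylor}.
\item For $j=1$ the map would be surjective for the complete space $H^0(N_1)$, again by \eqref{taylor}, since $\mu^-(N_1)\geq k-n\geq s$. By Lemma \ref{first}, (i), the cokernel has dimension at most $n(s+1)$.
\item For $j=2$ the bundle $P^{s-2}(N_2)$ has rank $\binom n2(s-1)$ and is filtered by line bundles of degree at most $0$. So the whole target has dimension at most $\binom n2(s-1)(s+1)$.
\end{itemize}
For $s=1$ we have $R=0$, and the last assertion follows. In general Lemma \ref{kernel} gives:
$$\mu^-(\bar M)\geq-(n+1)(s+1)-\binom n2(s^2-1)\geq-2n^2s^2>-k.$$
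By \eqref{Nj}, $R$ is filtered by line bundles of degree at most $-k$. Hence the induced map $\bar M\to R$ is zero, that is, $M^s=\bar M$. Finally $\rk\bar J\leq(s+1)\binom{n+1}2$.
\end{proof}

\begin{prop}\label{foliation}
One has $a_0\leq c\sqrt k$ and $a_1\geq k-c\sqrt k$. Furthermore there is an integrable, saturated subsheaf $\cD\subset T_Z$ of rank $m$ whose restriction to the general curve $C$ is $T^+:=\bigoplus_{i\geq1}\cO(a_i)$.
\end{prop}

\begin{proof}
Consider the $s$--th fundamental form of $X$ along $C$:
$$\Phi_s=M^{s-1}/M^s\subset\Sym^sT^*\otimes L|_C.$$
Let $s\geq2$ and $2n^2s^2<k$. By Lemma \ref{jets} and $\dim V\geq k(n+1)$, we have $M^{s-1}\neq0$. At a general point of a non--degenerate variety the osculating spaces increase strictly until they fill the ambient space. Hence $\Phi_s\neq0$. Since $\Phi_s$ is a quotient of $M^{s-1}$, we find:
\begin{equation}\label{Phi}
-2n^2s^2\leq\mu^-(\Phi_s)\leq2k-sa_0.
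\end{equation}
Taking $s=\lfloor\sqrt k/(2n)\rfloor$ gives $a_0\leq 12n\sqrt k$. Then \eqref{ai} gives $a_1\geq k-a_0-n^2$.

Now take $s=5$. Write $T^*=\bigoplus\cO(-a_i)$, and let $\omega$ be a local generator of $\cO(-a_0)$, the annihilator of $T^+$. A summand of $\Sym^5T^*\otimes L|_C$ having at least three factors of index $i\geq1$ has degree at most $2k-3a_1\leq-k+c\sqrt k$. By \eqref{Phi}, $\Phi_5$ projects to zero in all these summands. Thus every quintic in $\Phi_5$ is divisible by $\omega^3$.

A non--zero quintic has at most one linear factor of multiplicity at least three. So at a general point $x\in Z$ the hyperplane $T^+_x$ is determined by the fifth fundamental form of $X$, and it does not depend on the general curve $C$ through $x$. These hyperplanes define a saturated subsheaf $\cD\subset T_Z$. It is a subbundle outside codimension two, hence along $C$, and $\cD|_C=T^+$.

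The bracket $\bigwedge^2\cD\to T_Z/\cD$ vanishes on $C$ because $2a_1>a_0$. The curves $C$ cover a dense subset of $Z$, so $\cD$ is integrable.
\end{proof}

Let $J^s_\cD$ be the quotient of $J^s$ formed by the jets along the leaves of $\cD$. Let $K^s$ be the kernel of $V\otimes\cO_C\to J^s_\cD$. For $s\geq1$ we have:
$$K^s=\ker\big(K^{s-1}\to\Sym^s(T^+)^*\otimes L|_C\big).$$

\begin{lem}\label{leaves}
One has $\mu^-(K^1)\geq-c$ and $K^3=K^2$. Hence a general leaf of $\cD$ is contained in its second osculating space at a general point.
\end{lem}

\begin{proof}
The kernel of $J^1\to J^1_\cD$ is $\cO(2k-a_0)$, so $H^0(J^1(1))\to H^0(J^1_\cD(1))$ is surjective. By Lemma \ref{kernel} and the last assertion of Lemma \ref{jets}, we get $\mu^-(K^1)\geq-2n-2$.

The bundle $\Sym^2(T^+)^*\otimes L|_C$ has rank $\binom n2$ and $\mu^+\leq c\sqrt k$. Its twist by $2n+2$ has therefore at most $c\sqrt k$ independent sections, and Lemma \ref{kernel} gives $\mu^-(K^2)\geq-c\sqrt k$.

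On the other hand $\Sym^3(T^+)^*\otimes L|_C$ has $\mu^+\leq-k+c\sqrt k$. So $K^3=K^2$. This says that the second and third osculating spaces of the leaves coincide at general points of $Z$. The second osculating space is then constant along a general leaf, and contains it.
\end{proof}

\begin{prop}\label{fibration}
After blowing up $Z$ away from $C$, there is a morphism $\phi:Z\to\pp^1$ with irreducible general fibre tangent to $\cD$, and $C$ is a section of $\phi$. The spans in $\pp^r$ of the general fibres form a subbundle $\cF\subset V^*\otimes\cO_{\pp^1}$, which under $C\simeq\pp^1$ is the annihilator of $K^2$.
\end{prop}

\begin{proof}
Send a general point of $Z$ to the second osculating space of the leaf through it. This is a rational map to a Grassmannian, constant along the leaves. It is not constant, since $X$ is non--degenerate and the osculating space has dimension less than $\binom{n+1}2<r$. Its image is therefore a curve.

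Let $B$ be the normalization of this curve, let $\phi:Z\dashrightarrow B$ be the induced map, and let $\cF\subset V^*\otimes\cO_B$ be the tautological bundle. The curve $C$ avoids the indeterminacy locus of $\phi$, which we resolve. Since $C$ contains two general points of $Z$, it maps onto $B$, with degree $d\geq1$, say. Thus $B\simeq\pp^1$, and the pull--back of $\cF^*$ to $C$ is $(V\otimes\cO_C)/K^2$.

The latter bundle has a filtration whose pieces are $L|_C$, a subsheaf of rank $m$ of $(T^+)^*\otimes L|_C$, and a subsheaf of $\Sym^2(T^+)^*\otimes L|_C$. By Proposition \ref{foliation}:
$$d\deg\cF^*\leq2k+mk+c\sqrt k=(n+1)k+c\sqrt k.$$
On the other hand $\cF^*$ is globally generated, and $V\to H^0(\cF^*)$ is injective because $X$ is non--degenerate. Hence:
$$\deg\cF^*=h^0(\cF^*)-\rk\cF\geq(n+1)k-c.$$
As $k$ is large, $d=1$. So $C$ is a section, and the Stein factorization shows that the general fibre of $\phi$ is irreducible.
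\end{proof}

\section{THE MEMBERS OF THE PENCIL}\label{fibres}

We identify $C$ with the base of $\phi$. Since $C$ is a section, $\phi$ is smooth along $C$ and $T^+\simeq N$. Let $\cF_0\subset\cF_1\subset\cF$ be the annihilators of $K^0$, $K^1$ and $K^2$. At a general $t\in C$ they give the point $t$, the tangent space at $t$ to the fibre, and the span of the fibre.

\begin{lem}\label{weights}
One has $\cF_0=\cO(-2k)$. The summands of $\cF_1/\cF_0$ have degrees in $[-k,-k+n]$. The bundle $\cF/\cF_1$ is non--zero, and its summands have degrees in $[0,c]$.
\end{lem}

\begin{proof}
The first assertion is clear. The dual of $\cF_1/\cF_0$ is $K^0/K^1\subset N_1$, to which Lemma \ref{first}, (ii), applies. The dual of $\cF/\cF_1$ is $K^1/K^2$, a quotient of $K^1$ and a subsheaf of $N_2$. So we can use Lemma \ref{leaves} and \eqref{Nj}.

A non--zero element of $V_2$ is a section of $K^1$. It is not a section of $K^2$, since it does not vanish on all the fibres of $\phi$. So $\cF\neq\cF_1$ by Lemma \ref{first}, (iii).
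\end{proof}

After division by $k$, these degrees are close to $-2,-1,0$. We now show that, up to a shift, they are the weights of a linear vector field tangent to the fibres.

\begin{prop}\label{euler}
The image in $\pp^r$ of the general fibre of $\phi$ is quadratically symmetric.
\end{prop}

\begin{proof}
Let $\fp$ be the bundle of endomorphisms of $\cF$ which preserve the filtration and act on the three graded pieces as $0,\lambda,2\lambda$, for some scalar $\lambda$. There is an exact sequence:
$$0\to\fu\to\fp\xrightarrow{\ \lambda\ }\cO_C\to0.$$
The bundle $\fu$ contains $\fu'=\Hom(\cF/\cF_1,\cF_0)$, with quotient
$$\fu/\fu'=\Hom(\cF_1/\cF_0,\cF_0)\oplus\Hom(\cF/\cF_1,\cF_1/\cF_0).$$
All these bundles have rank at most $c$. By Lemma \ref{weights}, the degrees of the summands of $\fu'$ differ from $-2k$ by at most $c$, and those of $\fu/\fu'$ differ from $-k$ by at most $c$.

\smallskip
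{\it Step 1: the obstruction to tangency.} Let $x:L^{-1}\to\phi^*\cF$ be the tautological map. For a local section $A$ of $\fp$, and local coordinates $y_1,\dots,y_m$ along the fibres near $C$, put:
$$\theta(A)=\Big(Ax\wedge x\wedge\frac{\partial x}{\partial y_1}\wedge\dots\wedge\frac{\partial x}{\partial y_m}\Big)\otimes dy_1\wedge\dots\wedge dy_m.$$
This is a well defined local section of $\phi^*\bigwedge^{n+1}\cF\otimes L^{n+1}\otimes\Omega^m_{Z/\pp^1}$, and it is $\cO_C$--linear in $A$. It vanishes on a general fibre if and only if the linear vector field $A$ is tangent to the cone over that fibre.

Let $\fp_j\subset\fp$ consist of those $A$ for which $\theta(A)$ vanishes to order at least $j$ along $C$. Taking leading terms embeds $\fp_j/\fp_{j+1}$ in a vector bundle on $C$. So the $\fp_j$'s are subbundles, and they stabilize to a subbundle $\fa$ on which $\theta=0$.

Fix a general $t\in C$ and split the filtration of $\cF_t$. Near $t$, the fibre is a graph $x=(1,y,z(y))$, with $z$ vanishing to order at least two at $y=0$. For $A\in\fp_t$ we can write:
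$$Ax=(a,\ \lambda y+\beta z,\ 2\lambda z),\qquad a=\alpha y+\alpha'z,$$
with $\alpha,\alpha',\beta$ linear maps. Modulo $x$ and its first derivatives, $Ax$ equals $(0,0,g)$, where:
\begin{equation}\label{g}
g=\lambda\big(2z-dz(y)\big)-az-dz(\beta z-ay).
\end{equation}
By Euler's identity, $g$ has order at least three. If $\lambda,\alpha,\beta$ vanish, it has order at least four. Hence:
$$\fp=\fp_3,\qquad\fu'\subset\fp_4.$$
The same computation shows that the leading term of $\theta(A)$ takes values in the subbundle $\det\cF_1\otimes\cF/\cF_1$ of $\bigwedge^{n+1}\cF$. Therefore:
$$\fp_j/\fp_{j+1}\subset\det\cF_1\otimes(\cF/\cF_1)\otimes L^{n+1}|_C\otimes\det N^*\otimes\Sym^jN^*.$$
Now $\deg\cF_1\leq-2k-m(k-n)$, $\deg L^{n+1}|_C=2k(m+2)$ and $\mu^+(N^*)\leq-k$. Adding up, we find, with $c$ independent of $j$:
\begin{equation}\label{obstr}
\mu^+(\fp_j/\fp_{j+1})\leq(2-j)k+c.
\end{equation}

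\smallskip
{\it Step 2: the terms of order three.} Let $\fv=\fu\cap\fp_4$ and $\rho=\rk(\fu/\fv)$. Since $\fu/\fv$ is a quotient of $\fu/\fu'$, we have:
\begin{equation}\label{lower}
\deg(\fu/\fv)\geq-\rho k-c.
\end{equation}
Consider the exact sequence:
$$0\to\fu/\fv\to\fp/\fp_4\to\cO_C/\lambda(\fp_4)\to0.$$
Suppose $\lambda(\fp_4)=0$. Then $\fp/\fp_4$ has rank $\rho+1$ and the same degree as $\fu/\fv$. By \eqref{obstr} this degree is at most $-(\rho+1)k+c$, which contradicts \eqref{lower}.

So $\lambda(\fp_4)\simeq\cO(-e)$ for some $e\geq0$, and $\fp/\fp_4$ has rank $\rho$. Now \eqref{obstr} gives:
$$e+\deg(\fu/\fv)\leq-\rho k+c.$$
Together with \eqref{lower} this yields $e\leq c$. It also yields
$$\deg(\fv/\fu')=\deg(\fu/\fu')-\deg(\fu/\fv)\geq-k\rk(\fv/\fu')-c.$$
Every summand of $\fv/\fu'$ has degree at most $-k+c$, so every summand has degree at least $-k-c$. We conclude that $\mu^-(\fv)\geq-2k-c$.

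\smallskip
{\it Step 3: the terms of higher order.} Suppose $\lambda(\fa)=0$, so that $\fa\subset\fv$, and let $\sigma=\rk(\fv/\fa)$. Then $\fp_4/\fa$ is an extension of $\cO(-e)$ by $\fv/\fa$. By Step 2, its degree is at least $-2k\sigma-c$.

But $\fp_4/\fa$ has rank $\sigma+1$ and is filtered by the bundles $\fp_j/\fp_{j+1}$ with $j\geq4$. By \eqref{obstr}, its degree is at most $-2k(\sigma+1)+c$. This is a contradiction.

Hence $\fa$ has a rational section $A$ with $\lambda(A)=1$. Its eigenvalues on the graded pieces are distinct, so its eigenspaces split the filtration of $\cF$ over the function field $\C(t)$ of $C$. For this splitting $\alpha,\alpha',\beta$ vanish, and \eqref{g} reads $dz(y)=2z$. So $z$ is a homogeneous quadratic function of $y$. Its components are linearly independent because the fibre spans $\pp(\cF_t)$, and there is at least one of them by Lemma \ref{weights}. Thus the image of the fibre is of the form $M(Q_t)$.
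\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{fibration} and \ref{euler} show that (i) implies (ii).

Assume (ii). The normal bundle $N$ of the section has $H^1(N(-k-1))=0$. So its deformations pass through $k+1$ general points of $Z$. Their images in $\pp^r$ are irreducible curves of degree at most $2k$, and (i) follows.

The splitting in Step 3 above is defined over $\C(t)$. It gives a birational parametrization of $X$ of the form:
$$(t,y)\mapsto\Big[x_0(t)+\sum_iy_ix_i(t)+\sum_{i\leq j}y_iy_jx_{ij}(t)\Big],$$
in which the $x_{ij}$'s are not all zero. So $X$ is rational, and general lines in the $y$--space map to conics. After clearing denominators, the coordinates are sections of $\cO(2D,2)$ on $\pp^1\times\pp^m$, for some $D\geq 1$. Since $\cO(D,1)$ embeds $\pp^1\times\pp^m$ as a variety of minimal degree, $X$ is a birational projection of the $2$--uple embedding of such a variety.

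The last assertion follows from Lemma \ref{contact} and Lemma \ref{first}, (iv).
\end{proof}

\begin{ex}\label{model}\rm
Every quadratically symmetric variety occurs, for every $k\geq2$. Given $Q\neq0$, let $X$ be the closure of the image of $\C\times\C^m$ under the linear system of all polynomials:
$$P(t)+\sum_{i=1}^mR_i(t)v_i+q(v),\qquad\deg P\leq2k,\quad\deg R_i\leq k,\quad q\in Q.$$
Here $r=(k+1)(n+1)-2+\dim Q$, and the hypersurfaces where $t$ is constant map to copies of $M(Q)$.

The system is preserved by the substitutions $v\mapsto v+w(t)$, with $\deg w\leq k$. These bring $k+1$ general points onto the curve $v=0$, which maps to a rational normal curve of degree $2k$. A polynomial of the system is singular at $(t_0,0)$ if and only if $P$ has a double zero at $t_0$ and all the $R_i$'s vanish there. So $k$ general double points impose independent conditions, whereas $k+1$ of them leave exactly $Q$.

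Thus $s^{(k)}(X)=(k+1)(n+1)-2$, and $X$ is minimally $k$--defective and defective along curves. Its contact locus is a curve if and only if the quadrics of $Q$ have no common singular point in $\pp^{m-1}$. If $n=3$ and $Q$ consists of all quadratic forms, $X$ is one of the threefolds of type (13) in \cite{CC}, Theorem 0.1.
\end{ex}

\begin{ex}\rm
Let $k$ be even, let $F\subset\pp^n$ be a smooth quadric with $n\geq3$, and embed $X=\pp^1\times F$ by $\cO(k,1)$. Let $\gamma:\pp^1\to F$ be a covering of degree $k/2$ of a smooth conic. Its graph $C$ has degree $2k$ and normal bundle $\cO(k)^{\oplus m}$.

A section which is singular along $C$ is a constant multiple of the one given by the tangent hyperplanes to $F$ at the points $\gamma(t)$. Since $\dim V=(k+1)(n+1)$, it follows that $V$ maps onto the space of sections of $L$ on the first infinitesimal neighbourhood of $C$, which has dimension $(k+1)(n+1)-1$. Hence $k$ double points on $C$ impose independent conditions. Since the deformations of $C$ pass through $k+1$ general points, $X$ is a smooth, minimally $k$--defective variety as in Theorem \ref{main}, (ii).
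\end{ex}

\section{THE CASE OF PICARD NUMBER ONE}\label{smooth}

It remains to prove part (2) of Theorem \ref{allk}. Here $k\geq3$ need not be large, and we use only the results of \S \ref{curves}, with $Z=X$.

\begin{proof}[Proof of Theorem \ref{allk}, (2)]
By Lemma \ref{contact} and Lemma \ref{first}, (iv), we have:
$$L\cdot C=2k,\qquad -K_X\cdot C=mk+2.$$
So $X$ is a Fano manifold, and its Picard group is generated by an ample class $H$. Write $-K_X=\iota H$ and $d=H\cdot C$. By \cite{KO}, one has $\iota\leq m+2$, with equality only for $X\simeq\pp^n$. Since $d$ divides both $2k$ and $mk+2$, it divides $4$. Moreover:
\begin{equation}\label{index}
mk+2=\iota d\leq(m+2)d.
\end{equation}
Finally \eqref{minimal} and \eqref{gamma} give $\dim V\geq(k+1)(n+1)$.

If $m=1$, then $X\simeq\pp^2$ and $k+2=3d$. So $(d,k)$ is $(2,4)$ or $(4,10)$. In the second case $L=\cO(5)$ has $21<33$ sections, which is impossible. In the first case $L=\cO(4)$ has $15$ sections, so $V$ is the complete system.

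Let $m\geq2$. By \eqref{index}, $d\neq1$. If $d=2$, then $m(k-2)\leq2$, whence $m=2$, $k=3$ and $\iota=4$. Then $C$ would be a conic through four general points of $\pp^3$, which is absurd.

If $d=4$, then $k$ is even and $mk\equiv2$ modulo $4$. So $m$ is odd and $k\equiv2$ modulo $4$, and in particular $m\geq3$ and $k\geq6$. By \eqref{index}, $m(k-4)\leq6$. Thus $m=3$, $k=6$ and $\iota=5$. Hence $X\simeq\pp^4$ and $L=\cO(3)$. This bundle has $35=(k+1)(n+1)$ sections, so again $V$ is the complete system.
\end{proof}

Both varieties do occur. Their contact loci are, respectively, the conic through five general points of $\pp^2$ and the rational normal quartic through seven general points of $\pp^4$.

\end{document}
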